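\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,total={6in,9in}]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\DeclareMathOperator{\mldeg}{mldeg}
\DeclareMathOperator{\rk}{rk}

\title{Large Two-Way Independence Models\\ Attain Every ML Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Am\'endola et al.\ conjectured that every integer between $1$ and the degree of the Segre variety $\PP^{m-1}\times\PP^{n-1}$ is the maximum likelihood (ML) degree of one of its scalings. We prove this for all but finitely many pairs $(m,n)$, using positive integer scalings. The proof passes through Welsh's problem on the number of bases of a matroid, which we solve in every rank for all sufficiently large ground sets. We also show that the ML degree is strictly monotone in the weak order on matroids, and that Segre products with any number of factors attain every ML degree once one factor is large enough.
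\end{abstract}

\section{Introduction}

This paper concerns the values taken by the maximum likelihood (ML) degree \cite{CHKS} of scaled independence models. A \emph{scaling} is a matrix $w\in(\CC^*)^{m\times n}$. It defines the \emph{scaled Segre variety} $X_w$, the image of
\[
\PP^{m-1}\times\PP^{n-1}\to\PP^{mn-1},\qquad (x,y)\mapsto(p_{ij})=(w_{ij}x_iy_j).
\]
For generic data $(u_{ij})$, the number $\mldeg(X_w)$ counts the complex critical points of
\[
\prod_{i,j}p_{ij}^{u_{ij}}\Big/\Big(\sum_{i,j}p_{ij}\Big)^{\sum u_{ij}}
\]
on the part of $X_w$ where all coordinates and their sum are non-zero. Scalings of products with more factors, and their ML degrees, are defined in the same way. Statistical models correspond to positive scalings.

The ML degree lies between $1$ and $\deg(X_w)=\binom{m+n-2}{m-1}$, and a generic scaling attains the upper bound. Am\'endola et al.\ \cite[Conjecture~28]{ABB} conjectured that every integer in this range occurs.

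\subsection{Beta invariants and numbers of bases}

The \emph{beta invariant} \cite{Crapo} of a matroid $M$ on a set $E$ is
\begin{equation}\label{eq:beta}
\beta(M)=(-1)^{\rk(E)}\sum_{S\subseteq E}(-1)^{|S|}\rk(S).
\end{equation}
Write $M_w$ for the column matroid of $[I_m\mid w]$. We build on the following formula of Clarke, Ho\c{s}ten, Kushnerchuk and Oldekop.

\begin{theorem}[{\cite[Theorem~1.3]{CHKO}}]\label{thm:CHKO}
For every scaling $w$ we have $\mldeg(X_w)=\beta(M_w)$.
\end{theorem}

From it they deduced the conjecture for $m\le4$, with real scalings \cite[Theorem~1.4]{CHKO}. For fixed $m$ and $n$ large in terms of $m$, they realized all values above a constant depending on $m$. Ho\c{s}ten, Kurylenko, Neuhaus and Rieke \cite{HKNR} have since realized all values for $\PP^1\times\PP^1\times\PP^n$.

An older question has a similar shape. In 1969 Welsh asked whether every $k$ with $1\le k\le\binom Nr$ is the number of bases of a matroid of rank $r$ on $N$ elements. De Mier observed that this fails for $(N,r,k)=(6,3,11)$, and Mayhew and Royle \cite[Section~8.2]{MR} conjectured that there is no other exception. Fan and Wong \cite{FW} conjectured the same for representable matroids. They proved it when $N-r\le3$, and when $N-r$ is fixed and $r$ is large in terms of $N-r$.

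For both problems, these results leave infinitely many formats open. In particular, they do not reach large formats in which the two parameters are comparable.

\subsection{Results}

Our main theorem holds for every ratio between $m$ and $n$.

\begin{theorem}\label{thm:main}
There is an absolute constant $N_0$ with the following property. If $m+n-2\ge N_0$ and $1\le k\le\binom{m+n-2}{m-1}$, then $\mldeg(X_w)=k$ for some $m\times n$ matrix $w$ of positive integers.
\end{theorem}

In Section~\ref{sec:two} we reduce it to the next statement. It proves the conjectures of Mayhew--Royle and Fan--Wong for all large ground sets.

\begin{theorem}\label{thm:welsh}
There is an absolute constant $N_0$ such that, whenever $N\ge N_0$, $0\le r\le N$ and $1\le k\le\binom Nr$, some rational $r\times N$ matrix has exactly $k$ non-zero maximal minors.
\end{theorem}

We have not computed $N_0$, and our argument would give a very large value. The three conjectures therefore remain open in finitely many cases.

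We also sharpen Theorem~\ref{thm:CHKO} by proving the monotonicity conjectured in \cite[Section~2.1]{CHKO}. For matroids of equal rank on the same set, $M\le M'$ means that every basis of $M$ is a basis of $M'$.

\begin{theorem}\label{thm:strict}
For all $m,n$ and all $v,w\in(\CC^*)^{m\times n}$ with $M_v<M_w$, we have $\mldeg(X_v)<\mldeg(X_w)$.
\end{theorem}

The last section treats any number of random variables.

\begin{theorem}\label{thm:multi}
Let $X=\PP^{m_1-1}\times\dots\times\PP^{m_l-1}$ with all $m_i\ge2$, and let $n$ be large in terms of $X$. Then every integer between $1$ and the degree of the Segre variety $X\times\PP^{n-1}$ is the ML degree of a scaling by positive integers.
\end{theorem}

\section{Two-Way Independence Models}\label{sec:two}

In this section we draw two consequences from Theorem~\ref{thm:CHKO}.

\subsection{ML degrees and the weak order}

We use three facts from \cite{Crapo}. The beta invariant is non-negative. It vanishes if $M$ has at least two elements and a loop or coloop. It satisfies $\beta(M)=\beta(M\setminus e)+\beta(M/e)$ if $e$ is neither a loop nor a coloop. By induction, these facts give the known inequality $\beta(M)\le\beta(M')$ for $M\le M'$; see \cite{Lucas}. The related question of where the Euler characteristic drops in a family of arrangements is studied in \cite{FM}.

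\begin{proof}[Proof of Theorem~\ref{thm:strict}]
The matroid of a scaling has no loops or coloops. Removing a column of the scaling is a deletion, and removing a row is the contraction of a unit vector. By deletion--contraction and the inequality above, $\beta(M_w)-\beta(M_v)$ cannot increase when the same row or column is removed from $v$ and $w$.

We may thus pass to a minimal square submatrix on which $v$ is singular and $w$ is not. Now corresponding proper submatrices of $v$ and $w$ have equal rank, while $\rk v<\rk w$. The rank functions of $M_v$ and $M_w$ therefore differ only on the set of the last $m$ columns. By \eqref{eq:beta} we get $\beta(M_w)-\beta(M_v)=\rk w-\rk v>0$.
\end{proof}

\subsection{ML degree via counting bases}

The next construction is a free coextension followed by a free extension. The identity behind it is classical in matroid theory; compare \cite{Bry}. What we need is that the result comes from a positive scaling.

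\begin{proposition}\label{prop:lift}
Let $K$ be a rational $(m-1)\times(m+n-2)$ matrix with exactly $k\ge1$ non-zero maximal minors. Then $\mldeg(X_w)=k$ for some $m\times n$ matrix $w$ of positive integers.
\end{proposition}

\begin{proof}
We may assume $K=[I_{m-1}\mid Q]$. Take generic vectors $a\in\QQ^{m-1}$ and $b\in\QQ^{n-1}$ whose entries are so large that
\[
w=\begin{pmatrix}1&b^T\\ a&ab^T+Q\end{pmatrix}
\]
is positive. Row operations and a permutation of columns turn $[I_m\mid w]$ into
\[
\begin{pmatrix}1&1&0&b^T\\ -a&0&I_{m-1}&Q\end{pmatrix}.
\]
Call the first two columns $f$ and $g$, and identify the others with the columns of $K$. Let $S$ be a set of columns of $K$.

The set $S\cup g$ spans $M_w$ exactly when $S$ spans $K$. Since $b$ is generic, $S$ spans $M_w$ exactly when it is spanning and dependent in $K$. Since $a$ is generic, adding $f$ raises the rank of every non-spanning set that avoids $f$. Hence
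\[
\rk(S)-\rk(S\cup f)-\rk(S\cup g)+\rk(S\cup\{f,g\})
\]
equals $-1$ if $S$ is a basis of $K$, and $0$ otherwise. Formula \eqref{eq:beta} gives $\beta(M_w)=k$. It remains to clear denominators and apply Theorem~\ref{thm:CHKO}.
\end{proof}

\begin{example}
The matrix $K=[I_2\mid I_2]$ has four bases. The choice $a=b=(1,1)^T$ is generic enough, and it gives the scaling with rows $(1,1,1)$, $(1,2,1)$, $(1,1,2)$. Its ML degree is $4$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:welsh} with $N=m+n-2$ and $r=m-1$, and then Proposition~\ref{prop:lift}.
\end{proof}

\section{Matrices with a Prescribed Number of Bases}

In this section we prove Theorem~\ref{thm:welsh}. Call $(N,r,k)$ \emph{realizable} if a matrix as in that theorem exists. We identify columns with their indices, and say that a set \emph{spans} a matrix if the corresponding submatrix has full row rank. We allow variables as entries, since they can be specialized to rational numbers without making any non-zero minor vanish.

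The plan is to start with more than $k$ bases and to expand the excess in a mixed radix system. A band of non-zero entries fixes the place values. The $j$th digit is the number of singular $2\times2$ blocks placed in rows $j-1$ and $j$. The band ensures that different blocks destroy disjoint families of bases. A second construction removes the final remainder.

\subsection{Band matrices}

Fix $L\ge2$ and integers $3\le s_0=s_1=s_2<s_3<\dots<s_L\le N$. For $2\le j\le L$ put
\[
W_j=\{x: j+1\le x\le s_{j-2},\ x\equiv j \bmod 3\}.
\]
In each $W_j$ choose pairwise disjoint subsets, called the \emph{clusters of level $j$}. Clusters of level $2$ may have any size. Clusters of level $j\ge3$ have exactly two elements.

\begin{definition}
The \emph{band matrix} of these data is the $L\times N$ matrix $B$ with $B_{ix}=0$ unless $i\le x\le s_i$. For a cluster $P$ of level $j$, the block $\{j-1,j\}\times P$ has entries $B_{ix}=\xi_i\zeta_x$, with new variables $\xi,\zeta$ for each block. Every other entry in the band is a new variable.
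\end{definition}

The blocks lie in the band, and the congruence condition makes them disjoint. Without clusters, $B$ represents a lattice path matroid \cite{BMN}. Clusters of level $2$ generalize the parallel classes used in the corank two case of \cite{FW}.

\begin{lemma}\label{lem:band}
A set $Y\subseteq[N]$ spans $B$ if and only if
\begin{enumerate}
\item[(a)] $|Y\cap[s_j]|\ge j$ for all $j\in[L]$, and
\item[(b)] $Y\cap[s_j]\not\subseteq[j-2]\cup P$ for every $j$ and every cluster $P$ of level $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first $j$ rows vanish outside $[s_j]$, so (a) is necessary. If (b) fails, then rows $j-1$ and $j$ are proportional on $Y$.

Now assume (a) and (b). A \emph{matching} is a sequence $z_1,\dots,z_L$ of distinct elements of $Y$ with $l\le z_l\le s_l$ for all $l$. An index $j$ is \emph{bad} for it if $z_{j-1}$ and $z_j$ lie in a common cluster of level $j$. If no index is bad, the monomial $\prod_lB_{lz_l}$ uses at most one entry of each block. It then determines the matching, so it does not cancel in the corresponding minor. It suffices to find such a matching.

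Let $y_1<y_2<\cdots$ be the elements of $Y$, and let $i\ge0$ be maximal with $[i]\subseteq Y$. By (a), the sequence $z_l=y_l$ is a matching. It satisfies
\begin{equation}\label{eq:match}
z_l=l\ \text{ for } l\le i,\qquad z_l>l\ \text{ for } l>i.
\end{equation}
In particular, no index $j\le i+1$ is bad.

Suppose that $j=i+2$ is bad, with cluster $P$. By (b) there is a least $h>j$ with $y_h\notin P$, and $y_h\le s_j$. Move $y_h$ to position $j$, shift $y_j,\dots,y_{h-1}$ one place to the right, and keep the first $L$ terms. Each shifted element $y_l$ lies in $P\subseteq[s_{j-2}]$, and $y_l\ge l+2$ because $y_{j-1}\ge j+1$. So we again have a matching that satisfies \eqref{eq:match}, and $j$ is no longer bad. We may therefore assume that every bad index is at least $i+3$.

If $j$ is bad, then $z_{j-1}\equiv z_j\equiv j\bmod3$. Hence no two bad indices are consecutive. For each bad $j$, exchange the entries in positions $j-2$ and $j-1$. These exchanges are disjoint. The result $z'$ is a matching, since $z_{j-2}\ge j-1$ by \eqref{eq:match} and $z_{j-1}\in W_j\subseteq[s_{j-2}]$.

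Suppose that $l$ is bad for $z'$, with cluster $P$. The left position $q$ of an exchange now holds an element congruent to $q+2$. So neither $l-1$ nor $l$ is a left position, and hence $z'_l=z_l$. If $l$ is not bad for $z$, then also $z'_{l-1}=z_{l-1}$, a contradiction. If $l$ is bad for $z$, then $l\ge3$ and $P=\{z_{l-1},z_l\}$. This set does not contain $z'_{l-1}=z_{l-2}$, again a contradiction.
\end{proof}

\subsection{Removing bases via subset sums}

The next lemma combines two known devices. One encodes subset sums by generalized Vandermonde determinants, as in \cite{Kha}. The other represents a matroid union by scaling columns generically \cite{PW}.

\begin{lemma}\label{lem:sum}
Let $K$ be a rational $\rho\times N$ matrix of rank $\rho<r\le N/2$, and let $G$ be a basis. Let $Z\subseteq[N]\setminus G$ be a set that is not contained in the span of any proper subset of $G$. Suppose that $1\le R\le2^\ell$ and $|Z|+2\ell\le r-\rho$. Then we can append $r-\rho$ rows to $K$ so that the bases of the new matrix are the $r$-sets spanning $K$, with exactly $R$ exceptions.
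\end{lemma}

\begin{proof}
Put $\nu=r-\rho$. In $[N]\setminus G$ choose a set $Z'\supseteq Z$ of size $\nu-2\ell$ and further distinct elements $x_i,\bar x_i$ for $0\le i<2\ell$. There is room because $\nu+2\ell\le N-\rho$. For a subset $S\subseteq[N]\setminus G$ with indicator vector $\chi$, consider the linear equations
\[
\chi_x=1\ \ (x\in Z'),\qquad \chi_{x_i}+\chi_{\bar x_i}=1\ \ (0\le i<2\ell),\qquad
\sum_{i<\ell}2^i(\chi_{x_i}+\chi_{x_{\ell+i}})=R-1,
\]
together with $\chi_x=0$ for all remaining $x$. The solutions correspond to ordered pairs of non-negative integers with sum $R-1$. So there are $R$ solutions, each of size $\nu$ and containing $Z$.

The columns of this linear system are distinct. A generic rational combination $\sum c_x\chi_x=\gamma$ of the equations therefore has distinct coefficients and the same $0/1$ solutions. Put $\theta_x=c_x-\gamma/\nu$ and $\theta(S)=\sum_{x\in S}\theta_x$. Exactly $R$ sets of size $\nu$ have $\theta(S)=0$, and all of them contain $Z$.

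Below each column in $G$ append zeros. Below a column $x\notin G$ append
\[
\lambda_x\,(1,\theta_x,\dots,\theta_x^{\nu-2},\theta_x^{\nu})^T,
\]
where $\lambda_x$ is a new variable. For $\nu=1$ this means $\lambda_x\theta_x$. The minor of the new rows on $S$ is $\theta(S)\prod_{x\in S}\lambda_x$ times a non-zero Vandermonde determinant. By Laplace expansion, an $r$-set $Y$ is a basis if and only if there is a $\nu$-set $S\subseteq Y\setminus G$ such that $\theta(S)\ne0$ and $Y\setminus S$ is a basis of $K$.

Among the $r$-sets containing $G$, exactly $R$ fail this test. Suppose that $Y$ spans $K$ and does not contain $G$. Extend $Y\cap G$ to a basis $I\subseteq Y$ of $K$, and put $S=Y\setminus I$. If $\theta(S)\neq0$, then $Y$ is a basis. Otherwise $Z\subseteq S$, so some $x\in S$ lies outside the span of $Y\cap G$. Then $(I\setminus x')\cup x$ is a basis of $K$ for some $x'\in I\setminus G$. Its complement in $Y$ has sum $\theta_{x'}-\theta_x\ne0$, so $Y$ is again a basis.
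\end{proof}

\subsection{Choosing the band}

We first treat values of $k$ close to the maximum.

\begin{proposition}\label{prop:top}
There is a constant $N_1$ such that $(N,r,k)$ is realizable whenever $N\ge N_1$, $2\le r\le N/2$ and $\binom{N-1}r<k\le\binom Nr$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence of counterexamples with $N\to\infty$ along which $r/N$ tends to some $p\in[0,1/2]$. We will realize all of its late terms. Asymptotic notation refers to this sequence and is uniform in the indices $i,j$ below. Inequalities are claimed only for late terms. Note that $k>(1-r/N)\binom Nr\ge\frac12\binom Nr$. We fix the absolute constants
\[
c=768,\qquad C=2+33\sum_{j\ge2}\Big(\frac{ec}j+\frac12\Big)^j.
\]

\medskip
\noindent\emph{Step 1: a first approximation.}
We choose disjoint sets $D_1,\dots,D_t\subseteq[N]$, and call a set \emph{admissible} if it meets all of them. We want the number of admissible $r$-sets to be $k+R$, where
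\begin{equation}\label{eq:R}
0\le R=o\Big(\binom Nr\Big).
\end{equation}
If $p=0$, take $t=0$.

If $p>0$, put $h=\lfloor\log\log N\rfloor$ and $t_0=\lfloor\log N\rfloor$. Split the last $ht_0$ elements of $[N]$ into sets $D_1,\dots,D_{t_0}$ of size $h$. Comparing sampling with and without replacement shows that a uniform $\nu$-subset of an $n$-set containing $D_1,\dots,D_t$ meets all of them with probability
\begin{equation}\label{eq:prob}
\big(1-(1-\nu/n)^h\big)^t+O\big((ht)^2/n\big).
\end{equation}
Let $F_t$ be the number of $r$-subsets of $[N]$ meeting $D_1,\dots,D_t$. Since $t_02^{-h}\to\infty$, we have $F_{t_0}<k$. Take the largest $t$ with $F_t\ge k$. Then $R<F_t-F_{t+1}\le(1-r/N)^h\binom Nr$, which gives \eqref{eq:R}.

If $R<2^{r/3}$, we set $L=0$ and $R'=R$ and go to Step~6. In Steps 2--5 we assume $R\ge2^{r/3}$.

\medskip
\noindent\emph{Step 2: the first two rows.}
Let $\phi(x)=(N-x)\binom x{r-1}$. Let $n_2\ge r-2$ be the least integer with $C\phi(n_2+1)>R$, and put
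\[
s=s_0=s_1=s_2=N-n_2,\qquad \tau=\frac{n_2+1}{r-1}\ge1,\qquad \omega_2=\binom{n_2}{r-2},\qquad \eta=\sqrt{\tau/s}.
\]
We claim that $n_2$ exists and that $\eta\to0$. In particular, $s\to\infty$.

Fix $\delta\in(0,1)$ and let $a=\lceil N/(1+\delta(r-1))\rceil$. Then $ra\ge N$ and $(r-1)(a-1)\le N/\delta$. Treating $r\le\sqrt N$ and $r>\sqrt N$ separately, we find $N-a-r\ge\varepsilon N$ for some $\varepsilon>0$ depending only on $\delta$. Hence
\[
\frac{\phi(N-a)}{\binom Nr}=\frac{ra}N\prod_{i=1}^{r-1}\Big(1+\frac{a-1}{N-a-i+1}\Big)^{-1}\ge e^{-1/(\delta\varepsilon)}.
\]
By \eqref{eq:R}, the integer $n_2$ exists and $n_2+1\le N-a\le\delta(r-1)a$. Thus $\tau\le\delta a\le\delta s$, which proves the claim.

Since $\phi(r-2)=0$ and $\binom{n_2+1}{r-1}=\tau\omega_2$, the choice of $n_2$ gives
\begin{equation}\label{eq:window}
Cs\binom{n_2}{r-1}\le R<Cs\tau\omega_2.
\end{equation}

\medskip
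\noindent\emph{Step 3: the rest of the band.}
Write $\nu_j=r-j$. Given $n_j$, put $\omega_j=\binom{n_j}{\nu_j}$ and $s_j=N-n_j$. If $\omega_j\le2^{\nu_j/4}$, stop and set $L=j$. Otherwise let $n_{j+1}$ be the least non-negative integer with
\begin{equation}\label{eq:rec}
\binom{n_{j+1}}{\nu_{j+1}}\ge\frac{24\,\omega_j}s.
\end{equation}
The process stops at some $L\le r$. For $2\le i\le j<L$ we claim:
\begin{enumerate}
\item[(i)] $n_j\le32(n_j-\nu_j)$;
\item[(ii)] $\omega_j\le(c/s)^{j-i}\omega_i$;
\item[(iii)] $n_j\le6\tau\nu_j$;
\item[(iv)] $1\le s_{j+1}-s_j\le\eta s$;
\item[(v)] $\binom{n_{j+1}}{\nu_j}\le144\eta^2\omega_j$.
\end{enumerate}
For any $j\le L$, the bound $\binom nq\le(en/q)^q$ shows that
\begin{equation}\label{eq:small}
n_j>32(n_j-\nu_j)\quad\Longrightarrow\quad\omega_j\le(32e)^{n_j/32}\le2^{31n_j/128}\le2^{\nu_j/4}.
\end{equation}
This gives (i). For $3\le j<L$, part (i) and the minimality of $n_j$ yield
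\[
\omega_j=\frac{n_j}{n_j-\nu_j}\binom{n_j-1}{\nu_j}\le\frac cs\,\omega_{j-1},
\]
and (ii) follows. If $L>2$, then $r\ge3$ and $n_2/\nu_2\le2\tau$, so $\omega_2\le(6\tau)^{\nu_2}$. As $c/s\le1/(6\tau)$, part (ii) gives $(n_j/\nu_j)^{\nu_j}\le\omega_j\le(6\tau)^{\nu_j}$. This is (iii).

Let $\sigma=s_{j+1}-s_j=n_j-n_{j+1}$. By (iii) we have $\binom{n_j-1}{\nu_j-1}\ge\omega_j/(6\tau)\ge24\omega_j/s$, so $\sigma\ge1$. Moreover,
\[
\frac{\sigma^2}2\cdot\frac{24\,\omega_j}s\le\sum_{q=1}^{n_j}q\binom{n_j-q}{\nu_j-1}=\binom{n_j+1}{\nu_j+1}\le6\tau\omega_j.
\]
So $\sigma^2\le\tau s$, which proves (iv). Part (v) is trivial if $n_{j+1}=0$. Otherwise, (iii) and the minimality of $n_{j+1}$ give
\[
\binom{n_{j+1}}{\nu_j}=\frac{n_{j+1}}{\nu_j}\binom{n_{j+1}-1}{\nu_{j+1}}\le6\tau\cdot\frac{24\,\omega_j}s.
\]

By (iv), the numbers $s_j$ define a band, and $|W_j|\ge\lfloor(s-4)/3\rfloor\ge s/4$ for all $j$. We need one more property.
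\begin{enumerate}
\item[(vi)] The sets $D_1,\dots,D_t$ avoid $[s_L]$. For $2\le j\le L$, at least $(\frac12-o(1))\omega_j$ of the $\nu_j$-subsets of $[N]\setminus[s_j]$ are admissible.
\end{enumerate}
Only the case $p>0$ needs proof, and then $\tau$ is bounded. If $L\ge3$, part (ii) gives $1\le\omega_{L-1}\le(c/s)^{L-3}2^N$. Hence $L=o(N)$, and $n_j\ge\nu_j\ge r/2$ for all $j\le L$. This proves the first assertion.

The integer $b=\lceil N/r\rceil$ is bounded. For $j<L$, parts (i) and (iii) give
\[
\binom{n_j-b}{\nu_j-1}=\omega_j\,\frac{\nu_j}{n_j}\prod_{q=1}^{b-1}\frac{n_j-\nu_j-q+1}{n_j-q}\ge\frac{\omega_j}{6\tau\,64^{b}}\ge\frac{24\,\omega_j}s.
\]
Thus $s_{j+1}-s_j\ge b$. Since $s\ge2b$, we get $s_j\ge jN/r$ for all $j\le L$, and so $\nu_j/n_j\ge r/N$. By \eqref{eq:prob}, the admissible proportion is at least $F_t/\binom Nr-o(1)\ge\frac12-o(1)$.

\medskip
\noindent\emph{Step 4: the sets lost to the band.}
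We show that at most $R$ of the $r$-sets violate condition (a) of Lemma~\ref{lem:band}. The number that violate it at index $1$ or $2$ is
\[
\binom{n_2}r+s\binom{n_2}{r-1}\le2s\binom{n_2}{r-1}.
\]
A set that first violates it at index $j+1\ge3$ has $j$ elements in $[s_j]$ and $\nu_j$ elements outside $[s_{j+1}]$. By (ii), (iv), (v) and $ec\eta\le\frac12$, the number of such sets is at most
\[
\binom{s_j}j\binom{n_{j+1}}{\nu_j}\le\Big(\frac{es}j+e\eta s\Big)^j\,144\eta^2\Big(\frac cs\Big)^{j-2}\omega_2\le s\tau\omega_2\Big(\frac{ec}j+\frac12\Big)^j.
\]
These terms occur only if $L>2$. In that case (i) gives
\[
\tau\omega_2=\frac{n_2+1}{n_2-\nu_2}\binom{n_2}{r-1}\le33\binom{n_2}{r-1}.
\]
The total is therefore at most $Cs\binom{n_2}{r-1}$, which is at most $R$ by \eqref{eq:window}. So the family $\mathcal S$ of admissible $r$-sets satisfying (a) has
\[
k\le|\mathcal S|\le k+R.
\]

Next we estimate the place values. For $2\le i\le L$, let $\mu_i$ be the number of admissible $\nu_i$-sets $U\subseteq[N]\setminus[s_i]$ with $|U\cap[s_j]|\ge j-i$ for all $i<j\le L$. The number of $\nu_i$-subsets of $[N]\setminus[s_i]$ that first violate these inequalities at index $j+1$ is at most
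\[
\binom{s_j-s_i}{j-i}\binom{n_{j+1}}{\nu_j}\le144\eta^2(ec\eta)^{j-i}\omega_i.
\]
The sum over $j\ge i$ is $o(\omega_i)$. Together with (vi), this gives
\begin{equation}\label{eq:mu}
\omega_i/3\le\mu_i\le\omega_i.
\end{equation}

\medskip
\noindent\emph{Step 5: the clusters.}
Say that a cluster $P$ of level $j$ \emph{removes} the sets $Y\in\mathcal S$ with $Y\cap[s_j]\subseteq[j-2]\cup P$. For such a set $Y$, condition (a) implies that $j-1$ is the least positive integer outside $Y$, and that the $(j-1)$st smallest element of $Y$ lies in $P$. So different clusters remove disjoint families. If $|P|=2$, then $Y\cap[s_j]=[j-2]\cup P$, and $P$ removes exactly $\mu_j$ sets. The \emph{excess} is the number of sets of $\mathcal S$ not yet removed, minus $k$.

The number of sets removed by a cluster of level $2$ depends only on its size $a$. Call it $\kappa(a)$. Then $\kappa(0)=\kappa(1)=0$, and for $a\ge1$ we have
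\[
\kappa(a)\ge\binom a2\mu_2,\qquad 0\le\kappa(a+1)-\kappa(a)\le a\binom{n_2+a}{\nu_2}.
\]
The last bound holds because a newly removed set contains the new element and one of the $a$ old ones.

Let $a_0=\lceil96C\tau\rceil+1=o(s)$. Build $\lfloor s/(8a_0)\rfloor$ clusters of size $a_0$ in $W_2$, adding one element at a time. When complete, they would remove at least
\[
\frac s{16a_0}\binom{a_0}2\frac{\omega_2}3\ge Cs\tau\omega_2>R
\]
sets. Stop just before the excess becomes negative. The excess is then smaller than the effect of one step, which is at most
\begin{equation}\label{eq:step}
a_0\binom{n_2+a_0}{\nu_2}\le a_0\,\omega_2\Big(1+\frac{\nu_2}{n_2-\nu_2+1}\Big)^{a_0}.
\end{equation}

We claim that \eqref{eq:step} is $o(s\omega_2)$. If $n_2\le32(n_2-\nu_2)$, the fraction is at most $32/\tau$, so \eqref{eq:step} is $O(\tau\omega_2)$. Otherwise $\tau<2$, so $a_0$ is bounded, and $\omega_2\le2^{r/4}$ by \eqref{eq:small}. Then $2^{r/3}\le R<2CN2^{r/4}$ by \eqref{eq:window}. Hence $r=O(\log N)$ and $s\sim N$, and \eqref{eq:step} is at most $a_0r^{a_0}\omega_2=o(s\omega_2)$.

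Now, for $j=2,3,\dots,L$ in turn, add two-element clusters of level $j$ until the excess lies in $[0,\mu_j)$. For $j=2$ this takes $o(s)$ pairs by \eqref{eq:mu}, and at least $s/8$ elements of $W_2$ are still unused. For $j\ge3$, by \eqref{eq:rec} and \eqref{eq:mu}, the incoming excess is less than
\[
\mu_{j-1}\le\omega_{j-1}\le s\omega_j/24\le s\mu_j/8.
\]
So fewer than $s/8$ pairs are needed, and they fit in $W_j$. The final excess $R'$ satisfies $0\le R'<\mu_L\le2^{(r-L)/4}$.

\medskip
\noindent\emph{Step 6: the remainder.}
Let $K$ consist of the band matrix, which is absent if $L=0$, and the $t$ indicator rows of $D_1,\dots,D_t$. By Lemma~\ref{lem:band} and (vi), exactly $k+R'$ of the $r$-sets span $K$. In all cases $0\le R'<2^{(r-L)/3}$. If $R'=0$, we append $r-L-t$ generic rows and are done.

Suppose $R'\ge1$, so that $r>L$. Let $G$ consist of $[L]$ and the least element of each $D_i$. Let $Z$ consist of the largest element of each $D_i$ and, if $L>0$, the element $L+1$. By Lemma~\ref{lem:band}, every $L$-subset of $[L+1]$ spans the band matrix. Hence $G$ is a basis of $K$, and $Z$ is not contained in the span of any proper subset of $G$.

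If $p=0$, then $t=0$ and we take $\ell=\lfloor(r-L-1)/2\rfloor$. This gives $R'\le2^\ell$, by inspection for $r-L\le4$ and because $\ell\ge(r-L)/3$ otherwise. If $p>0$, then $L+t=o(r)$ and we take $\ell=\lceil r/3\rceil$. In both cases $|Z|+2\ell\le r-L-t$. Lemma~\ref{lem:sum} now gives an $r\times N$ matrix with exactly $k$ bases, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:welsh}]
Dualizing a matroid, or adding a loop or a coloop, preserves both the number of bases and representability over $\QQ$. Put $N_0=2^{N_1+1}$. The cases $r=0$ and $r=N$ are trivial, so we may assume $1\le r\le N/2$.

If $k\le2^{N_1}$, then $k+r-1\le N$. We take the all-ones $1\times k$ matrix and add coloops and loops.

If $k>2^{N_1}$, choose $(N',r')$ with $N'$ minimal subject to
\[
0\le r'\le r,\qquad 0\le N'-r'\le N-r,\qquad \binom{N'}{r'}\ge k.
\]
It suffices to realize $(N',r',k)$. We have $N'>N_1$, and by minimality $k$ exceeds both $\binom{N'-1}{r'}$ and $\binom{N'-1}{r'-1}$. Duality exchanges these two conditions, so we may assume $1\le r'\le N'/2$. If $r'=1$, then $k=N'$ and the all-ones row works. Otherwise Proposition~\ref{prop:top} applies.
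\end{proof}

\section{Independence Models with More Variables}

In this section we prove Theorem~\ref{thm:multi}. We carry over to hypersurfaces the concurrent hyperplanes of \cite[Section~2.2]{CHKO} and the greedy expansion of \cite[Section~3]{FW}.

Let $X$ have dimension $d$, degree $V$ and dense torus $T$. A scaling $w$ of $X\times\PP^{n-1}$ is a list of multilinear forms $f_1,\dots,f_n$ on $X$ with non-zero coefficients. For $I\subseteq[n]$, let $C_I$ be the common zero set in $T$ of the forms $f_j$ with $j\in I$. By \cite[Corollary~3.2]{HKNR}, which rests on \cite[Theorem~2.2]{FM},
\begin{equation}\label{eq:euler}
\mldeg(X_w)=(-1)^d\sum_{\emptyset\ne I\subseteq[n]}(-1)^{|I|}\chi(C_I)=(-1)^d\chi\big(T\setminus\{f_1\cdots f_n=0\}\big).
\end{equation}
For generic forms this equals the degree $V\binom{n+d-1}d$. Repeating a form does not change \eqref{eq:euler}, so it is enough to realize a value $k$ with at most $n$ forms.

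\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Suppose first that $k\le n$. For $j\in[k]$ take $f_j=(jx_1+x_2+\dots+x_{m_1})\,g$. Here $x$ denotes the coordinates of the first factor, and $g$ is the product of the coordinate sums of the other factors. The complement in \eqref{eq:euler} is a product of hyperplane arrangement complements. The first comes from the scaling of $\PP^1\times\PP^{k-1}$ with rows $(1,2,\dots,k)$ and $(1,\dots,1)$ by repeating the second row, so its signed Euler characteristic is $k$. Each of the others has signed Euler characteristic $1$. The ML degree is thus $k$.

Now let $k>n$. Choose $n'\le n$ minimal with $R=V\binom{n'+d-1}d-k\ge0$. Then $n'\to\infty$ as $n\to\infty$, and $R=O(n'^{\,d-1})$. Write
\[
R=\sum_i\binom{h_i-1}d,\qquad h_i>d,
\]
by repeatedly subtracting the largest possible term. From a remainder $x$, one step uses $h_i=O(x^{1/d})$ and leaves $O(x^{1-1/d})$. Hence $\sum h_i=O(n'^{\,1-1/d}\log n')$. For large $n$ we can therefore choose disjoint sets $H_i\subseteq[n']$ with $|H_i|=h_i$.

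Pick distinct rational points $q_i\in T$ at which the multilinear monomials do not all have the same sign. For $j\in H_i$, let $f_j$ be generic among the forms vanishing at $q_i$. Let the other forms be generic. Each of these rational linear spaces meets the open positive orthant, so we may take all coefficients to be positive integers.

The forms vanishing at $q_i$ have no other common zero on $X$, and their differentials span the cotangent space at $q_i$. Bertini's theorem now has two consequences. If $|I|\le d$, the hypersurfaces indexed by $I$ meet transversally on every torus orbit of $X$. For such a non-degenerate system, $\chi(C_I)$ depends only on the Newton polytopes \cite{Kho}, so it takes its generic value. If $|I|>d$, then $C_I=\{q_i\}$ when $I\subseteq H_i$ for some $i$, and $C_I$ is empty otherwise. By \eqref{eq:euler}, the ML degree is
\[
V\binom{n'+d-1}d+(-1)^d\sum_i\sum_{a>d}(-1)^a\binom{h_i}a=V\binom{n'+d-1}d-\sum_i\binom{h_i-1}d=k.\qedhere
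\]
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:multi} suggest the following extension of \cite[Conjecture~28]{ABB}.

\begin{conjecture}
For every Segre product of projective spaces, each integer between $1$ and the degree is the ML degree of a positive scaling.
\end{conjecture}

\end{document}
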